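\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cm}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Belov--Kulikov theorem]
{A short proof of the Belov--Kulikov theorem on frames with irrational density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belov and Kulikov proved that a class of windows $g=f\chi_{(a,b)}$, with $f$ analytic and having an essential singularity, generate Gabor frames
$$\mathcal{G}(g;\alpha,\beta)=\{e^{2\pi i\beta mx}g(x-\alpha n)\}_{m,n\in\Z}$$
whenever $\alpha<b-a$ and $\alpha\beta<1$ is irrational. We give a short self-contained proof which uses neither determinants nor infinite matrices. It rests on Parseval's identity and on the linear dependence of $N+1$ vectors in an $N$-dimensional space. The argument also covers the standard bump function $\exp(\frac{1}{x^2-1})\chi_{(-1,1)}(x)$.
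\end{abstract}

\maketitle

\section{Introduction}

A window $g\in L^2(\R)$ and two parameters $\alpha,\beta>0$ determine the Gabor system $\mathcal{G}(g;\alpha,\beta)$, which consists of the functions
$$g_{m,n}(x)=e^{2\pi i\beta mx}g(x-\alpha n),\qquad m,n\in\Z.$$
It is called a frame if the sum
$$S(h)=\sum_{m,n\in\Z}|(h,g_{m,n})|^2$$
lies between two fixed positive multiples of $\|h\|_2^2$ for all $h\in L^2(\R)$. This is impossible when $\alpha\beta>1$, see \cite[Corollary 7.5.1]{Gro}. For a window supported on $[a,b]$ it is also impossible when $\alpha>b-a$.

Results which reach all, or almost all, of the remaining pairs $(\alpha,\beta)$ usually depend on a special structure of the window. Examples are characteristic functions of intervals \cite{DS}, rational functions \cite{BKL}, certain functions on a semi-axis \cite{BKsemi}, and, more recently, all continuous integrable totally positive functions \cite{TP} and polynomial multiples of the Gaussian \cite{Lem}. Belov and Kulikov discovered that for compactly supported windows a lack of structure can be used instead. Their main result \cite[Theorem 1.1]{BK} is the following.

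\begin{theorem}\label{main}
Let $A\subset\Cm$ be a locally finite set and let $(a,b)$ be a bounded interval disjoint from $A$. Let $f$ be analytic in $\Cm\setminus A$, and bounded and zero-free on $(a,b)$. Suppose that some horizontal line contains exactly one essential singularity of $f$. Then $\mathcal{G}(f\chi_{(a,b)};\alpha,\beta)$ is a frame whenever $\alpha,\beta>0$ satisfy $\alpha<b-a$, $\alpha\beta<1$ and $\alpha\beta\notin\Q$.
\end{theorem}

The aim of this note is to give a simpler proof of Theorem \ref{main}. The only earlier proof known to us is the one in \cite{BK}. That paper also has a result on random windows, which we do not discuss.

The model example in \cite{BK} is $f(z)=\exp(\frac1{z^4-1})$ on $(-1,1)$. The more familiar function $\exp(\frac1{z^2-1})$ is excluded, because both of its singularities are on the real line. One additional lemma removes this restriction.

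\begin{theorem}\label{several}
In Theorem \ref{main} it is enough to suppose that the essential singularities of $f$ on some horizontal line form a non-empty set which is bounded from the left or from the right.
\end{theorem}

\subsection{Strategy of the proof}
The periodization behind the Ron--Shen criterion (see \cite{RS} and \cite[Section 6.3]{Gro}) turns the frame property into a question about linear equations. For $\beta=1$, one has to recover the unknowns $u_m$ in a stable way from the sums
$$\sum_{m\in\Z}g(x+m-\alpha k)u_m,\qquad k\in\Z.$$

In \cite{BK} this is done as follows. A combinatorial argument locates a square subsystem with non-zero diagonal, and an induction on its minors shows that its determinant is not identically zero. Uniform bounds for the return times of an irrational rotation are then used to join such subsystems, by means of triangular rows, into an infinite block-diagonal matrix with uniformly invertible blocks. A similar scheme appears in \cite{BKL}.

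We keep two ideas from \cite{BK}. One is that triangular equations carry information along the irrational rotation. The other is that different coefficients of the system have their essential singularities at different points. The rest is replaced by two observations.
\begin{enumerate}
\item The points near which the lower frame estimate holds locally form an open subset of the circle $\R/\alpha\Z$. By compactness it suffices to show that every point belongs to it, with any constant. So no return times, blocks or uniform estimates are needed.
\item Since $\alpha<1$, there are more equations than unknowns, so some equation is a combination of the others. Applying a linear functional which detects one essential singularity to this relation, we isolate any unknown that occurs in the redundant equation. So no square subsystem and no determinant are needed.
\end{enumerate}
These steps occupy Sections \ref{local} and \ref{redundant}, which contain the whole proof of Theorem \ref{main}. Theorem \ref{several} is proved in Section \ref{more}.

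\section{Local estimates and their propagation}\label{local}

The substitution $x\mapsto a+x/\beta$ preserves the assumptions on $f$ and the frame property. It replaces $(\alpha,\beta)$ by $(\alpha\beta,1)$ and the interval $(a,b)$ by $(0,\beta(b-a))$. So from now on
$$g=f\chi_{(0,b)},\qquad \beta=1,\qquad 0<\alpha<\min(1,b),\qquad\alpha\notin\Q,$$
and we put $L=\lfloor b\rfloor$. With $h\in L^2(\R)$ we associate the $\ell^2(\Z)$-valued functions
$$H(x)=\big(\overline{h(x+\alpha n)}\big)_{n\in\Z},\qquad R_k(x)=\sum_{m\in\Z}g(x+m-\alpha k)H(x+m),\quad k\in\Z.$$
The sums are locally finite, and all identities between these functions are meant almost everywhere. The norm $\|H\|$ is $\alpha$-periodic and $R_k$ is $1$-periodic. The Fourier coefficients of the $n$-th coordinate of $R_k$ are
$$\int_\R g(x-\alpha k)\overline{h(x+\alpha n)}e^{2\pi ijx}\,dx=e^{-2\pi ij\alpha n}(g_{j,k+n},h),\qquad j\in\Z.$$
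The definition of $H$ and Parseval's identity therefore give
\begin{equation}\label{parseval}
\int_0^\alpha\|H(x)\|^2dx=\|h\|_2^2,\qquad \int_0^1\|R_k(x)\|^2dx=S(h)\quad\text{for every }k.
\end{equation}
The upper frame bound follows, since $\|R_0(x)\|\le\|g\|_\infty\sum_{m=0}^L\|H(x+m)\|$ for $0<x<1$.

We call a point of $\R$ \emph{controlled} if there are a neighbourhood $I$ of it and a constant $C$ such that
$$\int_I\|H(x)\|^2dx\le C\,S(h)\qquad\text{for all }h\in L^2(\R).$$
The set of controlled points is open and $\alpha$-periodic. When $L=0$, the assumptions of the next two statements are vacuous.

\begin{lemma}\label{step}
If $y-1,\ldots,y-L$ are controlled, then so is $y$.
\end{lemma}

\begin{proof}
By periodicity we may assume that $b-\alpha\le y<b$. Then $0<y<b<y+1$, so for $x$ near $y$ only the terms with $-L\le m\le0$ contribute to $R_0(x)$. Thus
$$g(x)H(x)=R_0(x)-\sum_{j=1}^Lg(x-j)H(x-j).$$
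By \eqref{parseval} and the assumption, every term on the right has $L^2$-norm at most $C\sqrt{S(h)}$ on a small neighbourhood of $y$. It remains to note that $|g|$ is bounded away from zero near $y$.
\end{proof}

\begin{proposition}\label{criterion}
If $y-1,\ldots,y-L$ are controlled for at least one $y\in\R$, then $\mathcal{G}(g;\alpha,1)$ is a frame.
\end{proposition}

\begin{proof}
The set $V$ of all such $y$ is non-empty, open and $\alpha$-periodic. If $y\in V$, then $y$ is controlled by Lemma \ref{step}, and hence $y+1\in V$. As $\alpha$ is irrational, $\N+\alpha\Z$ is dense in $\R$, so $V=\R$. Thus every point is controlled. Covering $[0,\alpha]$ by finitely many of the corresponding neighbourhoods and using \eqref{parseval}, we get $\|h\|_2^2\le C\,S(h)$.
\end{proof}

\section{Redundant equations}\label{redundant}

To find the first controlled points we use a variant of the standard argument by which linear relations descend to a subfield.

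\begin{lemma}\label{split}
Let $K\subset F$ be fields and let $(r_{j,l})$ be a finite matrix over $F$ with rows $r_j$. Suppose that the row $r_k$ is a linear combination of the other rows, that $r_{k,m}\notin K$, and that all other entries of the matrix lie in $K$. Then the coordinate vector $e_m$ is a linear combination of the rows.
\end{lemma}

\begin{proof}
Since $1$ and $r_{k,m}$ are linearly independent over $K$, there is a $K$-linear map $\varphi\colon F\to K$ which vanishes on $K$ and sends $r_{k,m}$ to $1$. Applying it to each coordinate of the relation $r_k=\sum_{j\ne k}\lambda_jr_j$, $\lambda_j\in F$, we get $e_m=\sum_{j\ne k}\varphi(\lambda_j)r_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $N\ge b/(1-\alpha)$, so that $[\alpha j,\alpha j+b)\subset[0,N)$ for $j=0,\ldots,N$. For these $j$ and for $0<x<1$, the sum $R_j(x)$ involves only $H(x),\ldots,H(x+N-1)$. Hence, if $\delta>0$ is small enough,
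\begin{equation}\label{system}
R_j(x)=\sum_{l=0}^{N-1}r_{j,l}(x)H(x+l),\qquad 0<x<\delta,\quad j=0,\ldots,N,
\end{equation}
where
$$r_{j,l}(z)=\begin{cases}f(z+l-\alpha j),& l\in[\alpha j,\alpha j+b),\\ 0,&\text{otherwise.}\end{cases}$$
These functions are analytic in the complement $\Omega$ of finitely many translates of $A$. This open set is connected, so the meromorphic functions on it form a field $F$. The matrix $(r_{j,l})$ has $N+1$ rows and $N$ columns, so one of its rows, say $r_k$, is a linear combination of the others over $F$.

Let $m$ be any integer in $[\alpha k,\alpha k+b)$, and let $z_0$ be the essential singularity of $f$ which is alone on its horizontal line. Let $K\subset F$ be the subfield of functions which are meromorphic also at the point $z_0-m+\alpha k$. Then $r_{k,m}\notin K$. All other entries lie in $K$, because for $(j,l)\ne(k,m)$ the point $z_0+(l-m)-\alpha(j-k)$ is on the same horizontal line as $z_0$ and, $\alpha$ being irrational, differs from $z_0$. By Lemma \ref{split},
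$$e_m=\sum_{j=0}^Nc_{m,j}r_j\qquad\text{for some }c_{m,j}\in F.$$

Choose $y\in(0,\delta)\cap\Omega$ which is not a pole of any of the finitely many functions $c_{m,j}$; this excludes only countably many points of $(0,\delta)$. For $x$ near $y$ the equations \eqref{system} give
$$H(x+m)=\sum_{j=0}^Nc_{m,j}(x)R_j(x),$$
with bounded coefficients which do not depend on $h$. By \eqref{parseval}, the point $y+m$ is controlled for every integer $m\in[\alpha k,\alpha k+b)$. This interval contains $L$ consecutive integers, so Proposition \ref{criterion} applies.
\end{proof}

\section{Several essential singularities}\label{more}

The singularity of $f$ was used only to produce a subfield which contains all entries of the matrix except $r_{k,m}$. The next lemma provides such a subfield under a weaker assumption. The idea of ordering the shifts is taken from the treatment of random windows in \cite{BK}.

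\begin{lemma}\label{independent}
Let $f$ be as in Theorem \ref{several} and let $s_1,\ldots,s_p$ be distinct real numbers. Then the functions $f_i(z)=f(z+s_i)$ are algebraically independent over $\Cm$.
\end{lemma}

\begin{proof}
As $A$ is locally finite, the given line has a leftmost or a rightmost essential singularity $z_0$. Arrange the $s_i$ in increasing order in the first case and in decreasing order in the second. At the point $\zeta=z_0-s_i$ the function $f_i$ has an essential singularity, while $f_1,\ldots,f_{i-1}$ are meromorphic. Suppose that
$$f_i^d+u_1f_i^{d-1}+\dots+u_d=0,\qquad u_1,\ldots,u_d\in\Cm(f_1,\ldots,f_{i-1}).$$
Then $|f_i|\le1+|u_1|+\dots+|u_d|=O(|z-\zeta|^{-q})$ near $\zeta$ for some $q$, which is impossible at an essential singularity. So each $f_i$ is transcendental over $\Cm(f_1,\ldots,f_{i-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{several}]
Repeat the proof of Theorem \ref{main}, taking for $K$ the field generated over $\Cm$ by all entries other than $r_{k,m}$. The shifts $l-\alpha j$ are distinct, so $r_{k,m}\notin K$ by Lemma \ref{independent}.
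\end{proof}

\begin{remark}
The absence of zeros was used only in Lemma \ref{step}. For a given $\alpha$, both theorems therefore remain true if $f$ is zero-free merely on $[b-\alpha,b)$.
\end{remark}

\end{document}
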